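\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{predl}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\renewcommand{\L}{\mathbb L}
\renewcommand{\O}{\mathcal O}
\newcommand{\D}{\mathcal D^b}
\newcommand{\Sh}{\mathcal S}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\PGL}{PGL}
\newcommand{\KV}{K_0(\mathrm{Var})}

\begin{document}

\title{On exceptional collections and atoms of Moishezon manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum cohomology splits a smooth projective variety into atoms. They are expected to match the components of a semiorthogonal decomposition of its derived category. Their multiplicities extend uniquely to Moishezon manifolds, and we prove that they can then be negative. Every curve of positive genus that is a simply branched quadruple cover of $\P^1$ occurs with multiplicity $-1$ in a rational Moishezon fivefold. The construction comes from four exceptional sheaves on a projective fourfold. Their orthogonal complement is the derived category of a smooth complete variety with no invariant full exceptional collection.
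\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\C$. A Moishezon manifold is the same thing as a smooth proper algebraic space \cite{Ar}. This paper is concerned with the following questions.

\medskip
\textbf{Question 1.} What does a full exceptional collection say about the birational type of a variety?

\textbf{Question 2.} Do the predictions of quantum cohomology about semiorthogonal decompositions hold without projectivity?

\medskip
For collections of line bundles on surfaces, Question 1 was studied by Hille and Perling \cite{HP}. Elagin, Xu and Zhang \cite{EXZ} classified the surfaces with a full cyclic strong collection of line bundles. Lin and Zhang \cite{LZ} showed that any full collection of line bundles makes a surface rational. In dimension four, Lin, Zhang and Zhang \cite{LZZ} found stably irrational varieties with full exceptional collections. They proposed the following replacement for Orlov's rationality conjecture.

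\begin{conjecture}[{\cite[Conjecture 1.10]{LZZ}}]\label{conj}
A smooth projective variety with a full exceptional collection is rationally connected.
\end{conjecture}

Its motivation is Dubrovin's conjecture, which relates full exceptional collections to semisimple quantum cohomology. More generally, Katzarkov, Kontsevich, Pantev and Yu \cite{KKPY} attach to every smooth projective $X$ a formal sum $\CF(X)$ of \emph{atoms}. The category $\D(X)$ is expected to have a semiorthogonal decomposition with one component for each atom.

The coefficients of $\CF(X)$ are nonnegative, and $\CF$ is additive under blow-ups. So a blow-down between projective manifolds can only remove atoms that are already present. We show that this fails without projectivity. The phenomenon is first visible for exceptional collections. Call a collection \emph{$G$-invariant} if a group $G$ permutes its objects up to isomorphism.

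\begin{theoremintro}[see Section~\ref{sec_exc}]\label{thm1}
There are smooth complete rational fourfolds $W$ and $M$ with actions of $S_4$ and the following properties.
\begin{enumerate}
\item $W$ is projective and has an $S_4$-invariant full exceptional collection. Its orbits have sizes $1,1,1,1,1,3,6,6,6,12$.
\item There is an $S_4$-invariant semiorthogonal decomposition
$$\D(W)=\langle E_1,E_2,E_3,E_4,\D(M)\rangle,$$
where the $E_i$ are pairwise orthogonal exceptional sheaves forming one orbit.
\item $M$ has no $A_4$-invariant full exceptional collection.
\end{enumerate}
\end{theoremintro}

Thus one can remove an orbit of size four from $\D(W)$ and still have the derived category of a variety, although the collection in (1) has no such orbit. In a family over a curve, orbits become covers of that curve. This leads to our main result. The invariant $\CF$ has a unique extension to Moishezon manifolds that respects the blow-up formula (Proposition~\ref{prop_ext}).

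\begin{theoremintro}[see Section~\ref{sec_neg}]\label{thm2}
Let $C$ be a smooth connected projective curve of genus $g\ge1$ with a simply branched map $C\to\P^1$ of degree $4$. There is a rational Moishezon fivefold $Y$ such that the atom of $C$ has coefficient $-1$ in $\CF(Y)$.
\end{theoremintro}

So the answer to Question 2 is negative: no semiorthogonal decomposition of $\D(Y)$ can have its components counted by $\CF(Y)$. We also obtain an obstruction to projectivity that depends only on the class in the Grothendieck ring (Corollary~\ref{cor}).

These results do not settle Conjecture~\ref{conj}, nor its analogue for Moishezon manifolds. They show that the nonnegativity of atoms, which is part of the picture behind the conjecture, requires projectivity.

Semiorthogonal decompositions that do not follow the expected pattern are already known, for instance from Kuznetsov's counterexample to the Jordan--H\"older property \cite{Ku} and Krah's phantom \cite{Kr}. The point of Theorem~\ref{thm1} is that the complement is again the derived category of a variety. The non-projective quotients that we use go back to Bia{\l}ynicki-Birula and Sommese \cite{BS}. Twisting a non-projective variety by a finite group is Hironaka's device. Invariant exceptional collections on projective quotients of $(\P^1)^n$ were constructed in much greater generality by Castravet and Tevelev \cite{CT}, and part (1) of Theorem~\ref{thm1} is standard.

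\medskip
Section~\ref{sec_atoms} recalls what we need about atoms. Section~\ref{sec_conf} constructs $W$ and $M$. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec_exc} and~\ref{sec_neg}.

\section{Atoms and their properties}\label{sec_atoms}

We use atoms only through the following statement. Parts (2) and (3) rest on theorems of Iritani \cite{Ir} and Iritani--Koto \cite{IK}.

\begin{theorem}[{\cite[Sections 4 and 5]{KKPY}}]\label{thm_atoms}
There is a set of atoms, each having a positive integer rank, and an assignment to every smooth projective $X$ of a finite sum $\CF(X)$ of atoms with nonnegative coefficients. It has the following properties.
\begin{enumerate}
\item $\CF$ is additive on disjoint unions, and the total rank of $\CF(X)$ is $\dim H^*(X,\C)$.
\item If $Z\subset X$ is smooth of codimension $c$, then
$$\CF(\mathrm{Bl}_ZX)=\CF(X)+(c-1)\CF(Z).$$
\item If $\mathcal E$ is a vector bundle of rank $r$ on $X$, then $\CF(\P(\mathcal E))=r\CF(X)$.
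\item If $X$ is connected and $K_X$ is nef, then $\CF(X)$ is a single atom.
\end{enumerate}
\end{theorem}

In particular, a connected curve $C$ of genus $g\ge1$ has a single atom $\alpha_C$, of rank $2g+2$. A point has a single atom $\alpha_{\rm pt}$, of rank $1$.

Let $\KV$ be the Grothendieck ring of varieties and let $\L=[\mathbb A^1]$. An algebraic space of finite type has a stratification by varieties, so it has a class in $\KV$.

\begin{predl}\label{prop_ext}
$\CF$ extends to a group homomorphism from $\KV$ to the free abelian group on the atoms, and $\CF(\L x)=\CF(x)$. On Moishezon manifolds this is the only extension that is additive on disjoint unions and satisfies the blow-up formula.
\end{predl}

\begin{proof}
By Bittner's theorem \cite{Bi}, the group $\KV$ is generated by smooth projective varieties. The relations are $[\emptyset]=0$ and $[\mathrm{Bl}_ZX]-[E]=[X]-[Z]$, where $E$ is the exceptional divisor. Theorem~\ref{thm_atoms}(1)--(3) shows that $\CF$ respects them. The equality $\CF(X\times\P^1)=2\CF(X)$ gives $\CF(\L x)=\CF(x)$.

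For smooth algebraic spaces one has $[\mathrm{Bl}_ZX]=[X]+(\L+\dots+\L^{c-1})[Z]$. Hence the extension satisfies the blow-up formula. By Moishezon's theorem \cite{Mo}, a Moishezon manifold becomes projective after finitely many blow-ups with smooth centers. Uniqueness follows by induction on the dimension.
\end{proof}

\section{Configurations of seven points on a line}\label{sec_conf}

\subsection{Short and long sets}
Put $A=\{1,\dots,6\}$ and $N=A\cup\{0\}$.

\begin{definition}
A family $\Sh$ of subsets of $N$ is \emph{admissible} if
\begin{enumerate}
\item it contains all singletons and is closed under taking subsets;
\item for every $I\subset N$ it contains exactly one of $I$ and $N\setminus I$.
\end{enumerate}
Members of $\Sh$ are called \emph{short}, and the other subsets are called \emph{long}.
\end{definition}

Two long sets always intersect. A point $x\in(\P^1)^N$ partitions $N$ into \emph{clusters}, the maximal sets of indices with equal coordinates. Let $U_\Sh\subset(\P^1)^N$ be the open set where all clusters are short. The next lemma is known, cf.\ \cite{BS}; we include a proof.

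\begin{lemma}\label{lemma_complete}
The quotient $M_\Sh=U_\Sh/\PGL_2$ is a smooth complete variety of dimension four.
\end{lemma}

\begin{proof}
A point of $U_\Sh$ has at least three clusters. The invariant open set where $x_i,x_j,x_k$ are distinct is the product of $\PGL_2$ and the slice $(x_i,x_j,x_k)=(0,1,\infty)$. These slices glue to a smooth irreducible scheme $M_\Sh$ of dimension four. The map $U_\Sh\to M_\Sh$ is a Zariski locally trivial principal bundle.

The valuative criterion of properness may be tested on the dense open set of configurations of distinct points. Let $R$ be a discrete valuation ring with fraction field $K$, and take seven distinct points of $\P^1(K)$. Extensions of this configuration to an $R$-point of $M_\Sh$ correspond to those vertices of the Bruhat--Tits tree of $\PGL_2(K)$ at which the reduction lies in $U_\Sh$.

The seven points are ends of the tree. The clusters of the reduction at a vertex $v$ are the sets of these ends lying in the same branch at $v$. Since $N$ is long, only vertices of the convex hull $\Gamma$ of the seven ends can qualify.

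Each edge of $\Gamma$ divides $N$ into a short set and a long set. Orient it towards the long one. A vertex qualifies exactly when it has no outgoing edge.

Far along each end the edges point inwards, because singletons are short. So following outgoing edges leads to a vertex with none. If there were two such vertices, some vertex between them would have two outgoing edges. This would give two disjoint long sets, which is impossible. Hence the extension exists and is unique.
\end{proof}

\subsection{Flips}
For $I\subset N$, let $V_I$ be the quotient of $\C^I$ by the constant vectors. Let $P_I$ denote the locus where all $x_i$, $i\in I$, coincide.

\begin{lemma}\label{lemma_flip}
Let $N=I\sqcup J$. Suppose that $\Sh$ and $\Sh'=(\Sh\setminus\{I\})\cup\{J\}$ are admissible and $I\in\Sh$. Then $P_I\subset M_\Sh$ is canonically $\P(V_J)$, and $P_J\subset M_{\Sh'}$ is canonically $\P(V_I)$. Moreover,
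$$M_\Sh\setminus P_I=M_{\Sh'}\setminus P_J,$$
and the map $M_\Sh\dashrightarrow M_{\Sh'}$ is the standard flip replacing $P_I$ by $P_J$. For $|J|=2$ this is the blow-up of the point $P_I$.
\end{lemma}

\begin{proof}
In both families, proper subsets of $I$ or $J$ are short and proper supersets are long. This gives the equality of the open parts. On $P_I$, move the common coordinate to $\infty$. The $x_j$, $j\in J$, are then finite, not all equal, and defined up to an affine transformation. So $P_I=\P(V_J)$, and likewise $P_J=\P(V_I)$.

Consider the open set where $x_i\ne x_j$ for all $i\in I$, $j\in J$. Choose $i_0\in I$ and $j_0\in J$, and normalize $x_{i_0}=\infty$, $x_{j_0}=0$. The remaining coordinates are $u_j=x_j$ and $v_i=1/x_i$, subject to $u_jv_i\ne1$. The residual group $\mathbb G_m$ acts on $u$ and $v$ with weights $1$ and $-1$. Here $U_\Sh$ is given by $u\ne0$ and $U_{\Sh'}$ by $v\ne0$. This is the local model of the standard flip.
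\end{proof}

\subsection{The fourfolds $W$ and $M$}\label{sec_WM}
Identify $A$ with the set of edges of a tetrahedron. The group $G=S_4$ acts on $A$, and on $N$ by fixing $0$. Let $T$ be the set of the four triples $\tau\subset A$ that bound faces. Any two of them have exactly one common element.

Let $\Sh_0$ consist of $\{0\}$ and the proper subsets of $A$. Putting $x_0=\infty$, we see that $M_{\Sh_0}=\P(V_A)=\P^4$. We change $\Sh_0$ in three steps. At each step the sets $I$ in Table~\ref{table_steps} become long and their complements become short.

\begin{table}[h]
\caption{The three steps}\label{table_steps}
\begin{tabular}{|c|c|c|c|c|}
\hline
step & sets $I$ & number & removed & inserted\\ \hline
$\Sh_0\to\Sh_1$ & $I\subset A$, $|I|=5$ & $6$ & points & $\P^3$\\ \hline
$\Sh_1\to\Sh_2$ & $I\subset A$, $|I|=4$ & $15$ & $\P^1$ & $\P^2$\\ \hline
$\Sh_2\to\Sh_3$ & $I\in T$ & $4$ & $\P^2$ & $\P^1$\\ \hline
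\end{tabular}
\end{table}

The family $\Sh_2$ consists of all sets with at most three elements. Within each step the changes can be made one at a time, keeping the family admissible. Indeed, all proper subsets of $N\setminus I$ are short when $I$ is changed. In the first two steps they have at most two elements. In the third step this holds because no member of $T$ is disjoint from $I$.

Any two distinct sets $I$ of the same step intersect, and their union is long. So the removed loci are pairwise disjoint. By Lemma~\ref{lemma_flip}, each removed or inserted locus is the projectivization of a linear representation of the stabilizer of $I$ in $G$.

Put
$$W=M_{\Sh_2},\qquad M=M_{\Sh_3}.$$
Both are smooth complete $G$-varieties, equivariantly birational to $\P(V_A)$. The variety $W$ is the GIT quotient of $(\P^1)^7$ for the symmetric polarization, so it is projective.

The sets of the first step form one $G$-orbit, isomorphic to $A$. Those of the second step correspond to pairs of edges. They form two orbits: the $3$ pairs of opposite edges and the $12$ pairs of adjacent edges. The set $T$ is isomorphic to the set of vertices of the tetrahedron.

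\section{Invariant exceptional collections}\label{sec_exc}

We use two standard decompositions. Blowing up a point of a smooth fourfold adds three exceptional sheaves supported on the exceptional divisor \cite{Or}. If a standard flip $X\dashrightarrow X'$ of smooth fourfolds replaces a plane $P$ by a line, then
\begin{equation}\label{eq_flip}
\D(X)=\langle\O_P(-1),\D(X')\rangle,
\end{equation}
where $\D(X')$ is embedded through the common blow-up \cite{BO}, \cite{BFR}. The same holds for several disjoint centers, with one sheaf for each plane. These statements are local over the contraction and do not require projectivity. The functors commute with automorphisms preserving the union of the centers.

The next lemma is a special case of Conlon's theorem \cite{Co}. Write $A_4=V\rtimes\langle c\rangle$, where $V$ is the Klein four-group and $c$ has order $3$.

\begin{lemma}\label{lemma_marks}
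There are functions $m$ and $t$ on isomorphism classes of finitely generated $\Z[A_4]$-modules, additive on direct sums, such that for every finite $A_4$-set $\Omega$
$$m(\Z[\Omega])=|\Omega^{A_4}|,\qquad t(\Z[\Omega])=|\Omega^c|.$$
\end{lemma}

\begin{proof}
Let $t(L)$ be the trace of $c$ on $L\otimes\mathbb Q$. Put $\bar L=L/2L$ and
$$B(L)=\bar L^V\Big/\sum_{Q\subsetneq V}\mathrm{Tr}_Q^V(\bar L^Q).$$
For $L=\Z[\Omega]$, the space $\bar L^V$ has a basis of sums over $V$-orbits. The denominator is spanned by the sums over orbits of size greater than one. Hence $B(L)=\mathbb F_2[\Omega^V]$ as a $\langle c\rangle$-module.

Suppose that $c$ has $a$ fixed points and $b$ free orbits on $\Omega^V$. Then $\dim B(L)=a+3b$ and $\dim B(L)^c=a+b$. So we can take
$$m(L)=\tfrac12\bigl(3\dim B(L)^c-\dim B(L)\bigr).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
(1) The five line bundles $\O,\dots,\O(4)$ on $\P(V_A)$ are $G$-invariant. The first step of Table~\ref{table_steps} adds three orbits of size $6$. By \eqref{eq_flip}, applied to $W\dashrightarrow M_{\Sh_1}$, the second step adds orbits of sizes $3$ and $12$.

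(2) Apply \eqref{eq_flip} to $W\dashrightarrow M$. The sheaves $\O_{P_\tau}(-1)$, $\tau\in T$, form one orbit and have disjoint supports.

(3) By (2), there is an isomorphism of $G$-modules
$$K_0(W)\cong\Z[T]\oplus K_0(M).$$
The element $c$ fixes no edge, and hence no pair of edges. So (1) gives $m(K_0(W))=t(K_0(W))=5$. On $T$, the element $c$ has one fixed point and the group $A_4$ has none. Therefore
$$m(K_0(M))=5,\qquad t(K_0(M))=4.$$
An $A_4$-invariant full exceptional collection on $M$ would give $K_0(M)\cong\Z[\Omega]$ for some $A_4$-set $\Omega$. Then $|\Omega^{A_4}|=5$ and $|\Omega^c|=4$. This is impossible, since $\Omega^{A_4}\subset\Omega^c$.
\end{proof}

\section{A manifold with a negative atom}\label{sec_neg}

Let $C\to\P^1$ be as in Theorem~\ref{thm2}. It has $r=2g+6$ branch points. Its monodromy group is transitive and generated by transpositions, so it equals $G=S_4$. Let $Z\to\P^1$ be the Galois closure. The stabilizer of a ramification point $z\in Z$ is generated by a transposition $s_z$.

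Every transitive $G$-set $\Omega$ gives a smooth connected curve $(\Omega\times Z)/G$. The set $T$ gives $C$. Denote by $C_6$, $C_3$, $C_{12}$ the curves given by the other three orbits of Section~\ref{sec_WM}. A transposition acts on these orbits with $2$, $1$ and $5$ cycles of length two, respectively. The Riemann--Hurwitz formula gives
\begin{equation}\label{eq_genera}
g(C_6)=2g+1,\qquad g(C_3)=g+1,\qquad g(C_{12})=5g+4.
\end{equation}

Let $G$ act diagonally on $M\times Z$. The points with nontrivial stabilizer form the smooth subvariety
$$\Phi=\bigsqcup_z M^{s_z}\times\{z\},$$
where $z$ runs over the ramification points. Define the proper algebraic space
$$Y=\mathrm{Bl}_\Phi(M\times Z)\big/G.$$

\begin{lemma}\label{lemma_Y}
$Y$ is a rational Moishezon manifold of dimension five.
\end{lemma}

\begin{proof}
The involution $s_z$ acts by $-1$ on the normal bundle of $M^{s_z}\times\{z\}$. After the blow-up it fixes the corresponding exceptional divisors pointwise. So every nontrivial stabilizer is generated by a reflection, and $Y$ is smooth.

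The space $Y$ is birational to $(\P(V_A)\times Z)/G$. Outside the branch points this is the projectivization of a vector bundle on an open subset of $\P^1$. Hence $Y$ is rational.
\end{proof}

\begin{lemma}\label{lemma_fibers}
The fibers of $Y\to\P^1$ over the branch points have classes in $\Z[\L]$.
\end{lemma}

\begin{proof}
Let $s$ be a transposition, and let $X$ be one of the fourfolds $M_{\Sh_i}$. For an $s$-invariant locally closed subset $P\subset X$, put
$$\varphi_X(P)=[(P\setminus P^s)/s]+\sum_F\,[F\cap P]\,[\P^{4-\dim F}],$$
where $F$ runs over the connected components of $X^s$. The fiber in question has class $\varphi_M(M)$. The function $\varphi_X$ is additive in $P$, and it does not change when $X$ is replaced by an invariant open set containing $P$.

If $P$ is a disjoint union of two projective spaces exchanged by $s$, then $\varphi_X(P)\in\Z[\L]$. The same is true if $P$ is a projective space with a linear action of $s$. In that case $P/s$ is toric, and each $F\cap P$ is a union of components of $P^s$, which are linear subspaces.

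This applies to $\P(V_A)$ and to all loci removed or inserted in Table~\ref{table_steps}. Hence $\varphi_M(M)\in\Z[\L]$.
\end{proof}

\begin{predl}\label{prop_class}
There is a polynomial $p$ with integer coefficients such that
$$[Y]=p(\L)+(\L+\L^2+\L^3)[C_6]+\L^2\bigl([C_3]+[C_{12}]-[C]\bigr).$$
\end{predl}

\begin{proof}
Let $U\subset\P^1$ be the complement of the branch points, and mark preimages of $U$ by a circle. The map $Z^\circ\to U$ is a $G$-torsor, and $Y^\circ=(M\times Z^\circ)/G$.

Twist the three steps of Table~\ref{table_steps} by this torsor. All the loci involved are projectivizations of linear representations of their stabilizers. Their twists are therefore projectivizations of vector bundles on the corresponding covers of $U$. We obtain
\begin{multline*}
[Y^\circ]=[\P^4][U]+([\P^3]-1)[C_6^\circ]\\
+([\P^2]-[\P^1])\bigl([C_3^\circ]+[C_{12}^\circ]\bigr)+([\P^1]-[\P^2])[C^\circ].
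\end{multline*}
Each open curve differs from its completion by finitely many points. It remains to apply Lemma~\ref{lemma_fibers}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Lemma~\ref{lemma_Y}, $Y$ is a rational Moishezon fivefold. By Propositions~\ref{prop_ext} and~\ref{prop_class},
$$\CF(Y)=p(1)\,\alpha_{\rm pt}+3\alpha_{C_6}+\alpha_{C_3}+\alpha_{C_{12}}-\alpha_C.$$
By \eqref{eq_genera}, these five atoms have ranks
$$1,\quad 4g+4,\quad 2g+4,\quad 10g+10,\quad 2g+2.$$
The last rank differs from the others. So the coefficient of $\alpha_C$ is $-1$.
\end{proof}

\begin{corollary}\label{cor}
In every dimension $d\ge5$ there is a rational Moishezon manifold whose class in $\KV/(\L-1)$ is not a sum of classes of smooth projective varieties. In particular, it is not piecewise isomorphic to a smooth projective variety, and neither is any projectivized vector bundle over it.
\end{corollary}

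\begin{proof}
Take $Y\times\P^{d-5}$. The atom $\alpha_C$ has coefficient $4-d<0$ in it. Passing to a projectivized bundle multiplies this coefficient by the rank. On the other hand, $\CF$ factors through $\KV/(\L-1)$ and has nonnegative coefficients on smooth projective varieties.
\end{proof}

\end{document}
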